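\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{\Large\bf Unbounded compression at bounded energy for the two-dimensional compressible Navier-Stokes equations with bulk viscosity $\rho^\beta$, $\beta<\frac12$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We study the Cauchy problem in $\R^2$ for the compressible Navier-Stokes equations with constant shear viscosity, bulk viscosity $\rho^\beta$ and pressure $\rho^\gamma$. The large-data theory of this system, now available for $\beta\ge1$, starts from bounds on the density that go beyond the energy inequality. We show that such bounds fail for every $0\le\beta<\frac12$, and in particular for constant viscosities. For each $\gamma>1$ and $q>\gamma$ we construct smooth unforced solutions, with constant initial density and uniformly bounded energy, whose densities become arbitrarily large in $L^q$ in arbitrarily short time. For $\gamma<1$ the same construction gives a finite-time implosion from smooth data without vacuum. For $\beta\ge\frac12$ it gives densities of size almost $E^{1/(2\beta-1)}$ at energy $E$. The solutions are perturbations of a free-streaming collapse with a very flat velocity profile.

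\medskip
{\bf Key Words:} compressible Navier-Stokes equations, bulk viscosity, large data, density estimates, implosion

\section{Introduction}

The subject of this paper is the barotropic system
\begin{equation}\label{CNS}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\[1mm]
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=\mu\Delta u+\nabla\big((\mu+\lambda(\rho))\dv u\big),
\end{array}\right.\qquad x\in\R^2,\ t>0,
\end{equation}
for a density $\rho$ and a velocity $u$. The shear viscosity $\mu>0$ is constant, and
\begin{equation}\label{laws}
\lambda(\rho)=\rho^\beta,\qquad P(\rho)=\rho^\gamma,\qquad \beta\ge0,\quad\gamma>0 .
\end{equation}
Our main interest is in the physical range $\gamma>1$. The data are
\begin{equation}\label{data}
(\rho,u)(0,x)=(\rho_0,u_0)(x)\to(\bar\rho,0)\quad\hbox{as }|x|\to\infty,
\end{equation}
where $\bar\rho>0$ is fixed.

For constant viscosities, smooth solutions exist locally in time \cite{Nash}, and globally for data near a constant state \cite{MN,D}. Large data generate global weak solutions \cite{Lions,FNP}. In two dimensions their density lies in $L^\infty_tL^\gamma_{\rm loc}$ and in $L^p_{\rm loc}$ of space-time for $p<2\gamma-1$, with bounds controlled by the energy. Loss of regularity is known in the presence of vacuum \cite{Xin}, under a singular external force \cite{V}, and for explicit solutions of infinite energy \cite{LX}. In three dimensions there are smooth imploding solutions \cite{MRRS,BCG}.

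Vaigant and Kazhikhov \cite{VK} discovered that a growing bulk viscosity changes the picture: if $\beta>3$, then \eqref{CNS} has global smooth solutions for large data. Since then the central question has been how far $\beta$ can be lowered, the final goal being $\beta=0$. Vacuum was admitted in \cite{JWX1}, and Huang and Li \cite{HL1,HL2} reached $\beta>\frac43$. Jiu, Wang and Xin \cite{JWX} solved the problem \eqref{CNS}--\eqref{data} in the same range, for $1<\gamma\le2\beta$. Very recently, Fan, Jiang, Li and L\"u \cite{FJLL} treated all $\beta>1$ on the torus and on the plane with far-field vacuum. The endpoint $\beta=1$ was settled in these two settings by Fan, Huang and Lei \cite{FHL} and by Li, Liang and Ye \cite{LLY}.

These works share a first step. Let $\Lambda'(\rho)=(2\mu+\lambda(\rho))/\rho$ and $\xi=(-\Delta)^{-1}\dv(\rho u)$. Then $\Lambda(\rho)-\xi$ obeys a transport equation whose source is controlled by the energy dissipation, and this improves the integrability of $\rho$. In the setting \eqref{data}, for $\beta>1$ and $1<\gamma\le 2\beta$, the outcome is \cite[Lemma 3.5]{JWX}:
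\begin{equation}\label{VKest}
\sup_{0\le t\le T}\|\rho(t)-\bar\rho\|_q\le C(q,T),\qquad 2\le q<\infty .
\end{equation}
No derivative of $u_0$ is needed here. The data enter the proof through the energy, a weighted energy, and Lebesgue norms of $\rho_0-\bar\rho$ and $\xi(0)$. As far as we know, it has remained open whether the restriction on $\beta$ in such estimates comes from the equations or only from the method.

We show that a restriction does come from the equations. A field is called radial if it has the form $f(|x|)x$.

\begin{Theorem}\label{thm1}
Let $0\le\beta<\frac12$ and $\gamma>1$. Fix finite numbers $q>\gamma$, $p>2\gamma-\frac12$ and $\kappa>0$. There is a bounded subset $\mathcal V$ of a finite-dimensional space of radial fields in $C_c^\infty(\R^2)$ with the following property. For every large $n$ there is $v_n\in\mathcal V$ such that the solution of \eqref{CNS}--\eqref{data} with
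\begin{equation}\label{family}
\rho_0\equiv\bar\rho,\qquad u_0(x)=n\,v_n(nx)
\end{equation}
is smooth on an interval $[0,T_n]$ with $T_n\le Cn^{-2}$, satisfies $\rho\ge C^{-1}$ there, and
\begin{equation}\label{res1}
\rho(T_n,0)\ge C^{-1}n^{\frac2{\gamma-1}-\kappa}.
\end{equation}
The constant $C$ does not depend on $n$. Moreover, as $n\to\infty$,
\begin{equation}\label{res2}
\|\rho(T_n)-\bar\rho\|_q\to\infty,\qquad\int_0^{T_n}\|\rho(t)-\bar\rho\|_p^p\,dt\to\infty .
\end{equation}
\end{Theorem}

If the pressure grows less than linearly, nothing stops the collapse.

\begin{Theorem}\label{thm2}
Let $0\le\beta<\frac12$ and $0<\gamma<1$. There are a radial $u_0\in C_c^\infty(\R^2)$ and $T<\infty$ such that the solution with data $(\bar\rho,u_0)$ is smooth on $[0,T)$, satisfies $\rho\ge C^{-1}$ and $|u|\le C$, and
\[
C^{-1}(T-t)^{-2}\le\rho(t,0)\le\|\rho(t)\|_\infty\le C(T-t)^{-2},\qquad0\le t<T .
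\]
\end{Theorem}

For larger $\beta$, the construction limits how good a density bound can be.

\begin{Theorem}\label{thm3}
Let $\beta\ge\frac12$, $\gamma>1$ and $\kappa>0$. For every large $E$ there is a radial $u_0\in C_c^\infty(\R^2)$ with $\frac12\int\bar\rho|u_0|^2dx\le E$ such that the smooth solution with data $(\bar\rho,u_0)$ reaches a density of at least $C^{-1}E^{1/(2\beta-1+\kappa)}$. The constant $C$ does not depend on $E$.
\end{Theorem}

\begin{Remark}\rm
For the data \eqref{family}, the energy, the weighted energies $\int|x|^\alpha|u_0|^2dx$ with $\alpha>0$, and all Lebesgue norms of $\xi(0)$ are bounded in $n$. So are all the critical norms $\|u_0\|_{\dot B^{2/r-1}_{r,1}}$, $1\le r\le\infty$. Hence for $\beta<\frac12$ these quantities do not control $\rho-\bar\rho$ in $L^\infty_tL^q$ for any $q>\gamma$, and \eqref{VKest} has no analogue in this range. This differs from the norm inflation of \cite{CMZ}, which concerns Besov norms of solutions with small rough data.
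\end{Remark}

\begin{Remark}\rm
Only $2\mu+\lambda$ enters the construction. Thus Theorems \ref{thm1} and \ref{thm2} hold for all constant viscosities with $\mu>0$ and $\mu+\lambda\ge0$. In that case \eqref{res2} shows that the fixed-time exponent $\gamma$ of the weak theory is optimal for bounds in terms of the energy, even for constant initial density. It also shows that the space-time exponent $2\gamma-1$ cannot be raised by more than $\frac12$.
\end{Remark}

\begin{Remark}\rm
We do not construct a singularity for $\gamma>1$. The data \eqref{family} are unbounded in $H^1$, so Theorem \ref{thm1} does not exclude global regularity for $\beta<\frac12$. It says that a proof would have to use more about the velocity than its energy or its critical norms. We also do not decide whether \eqref{VKest} holds for $\frac12\le\beta<1$.
\end{Remark}

Here is the idea. Without stresses, the initial velocity $-(1-|x|^{2k})x$ produces a collapse at time $1$. At time $1-s$, a mass of order $s^{1/k}$ has density $s^{-2}$. Relative to inertia, viscosity has size $\ve s^{1-2\beta-1/k}$ and pressure has size $\delta s^{2-2\gamma-1/k}$, where $\ve^{-1}$ is the Reynolds number and $\delta^{-1/2}$ is the Mach number. If $\beta<\frac12$ and $k$ is large, viscosity stays negligible for a \emph{fixed} small $\ve$. In two dimensions the Reynolds number is determined by the energy, while the scaling \eqref{family} sends $\delta$ to zero at no cost in energy.

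Two difficulties remain. First, the stresses contain the highest derivatives, so they cannot be treated as source terms. We write the flow as one viscoelastic wave equation in $\R^4$ and estimate $N$ derivatives with a weight that gives up a small power of $s$ per derivative. This weight produces a damping proportional to $N$. Second, the flat profile has $k$ unstable directions, which we remove by a topological argument.

Several of these ideas have predecessors. Guo, Had\v zi\'c and Jang \cite{GHJ} built gravitational collapse around pressureless solutions with flat profiles. Inertial collapse with the rate $(T-t)^{-2}$ appears in the physics of granular gases \cite{KLM}. Oh and Pasqualotto \cite{OP} used flat unstable profiles of the Burgers equation to overcome dissipation. Viscosity is treated as a perturbation of an implosion in \cite{MRRS,BCG}. The selection of unstable modes by Brouwer's theorem is classical, see for instance \cite{MZ}.

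Section 2 contains the Lagrangian formulation and the weights. The a priori estimates are proved in Section 3, and the theorems in Section 4.

\medskip
\noindent\emph{Notations.} We write $\|\cdot\|_q$ for the $L^q$ norm, $\nabla^j$ for the tensor of all derivatives of order $j$, and $\langle z\rangle=(1+|z|^2)^{1/2}$. An integer $k\ge2$ is fixed in Sections 2 and 3. The constants $c_0,C_0>0$ depend only on $\mu,\beta,\gamma,\bar\rho,k$, and $f\approx g$ means $c_0g\le f\le C_0g$. The constant $C$ may also depend on the numbers $N,K$ of Section 3. None of them depends on the time or on the parameters $\ve,\delta,\vartheta,s_*,\bc$ introduced below. All may change from line to line.

\section{Preliminaries}

We use the classical local theory in the following form, where $\mathcal S$ is the Schwartz class.

\begin{Lemma}\label{local}
Let $\rho_0\equiv\bar\rho$ and $u_0\in C_c^\infty(\R^2)$. Then \eqref{CNS}--\eqref{data} has a unique maximal solution with $\rho>0$ and $(\rho-\bar\rho,u)\in C^\infty([0,T^*);\mathcal S)$. The lifespan $T^*$ is lower semicontinuous in $u_0\in\mathcal S$, and the solution depends continuously on $u_0$ on compact subintervals of $[0,T^*)$. Radial symmetry is preserved. If $T^*<\infty$, then
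\[
\sup_{t<T^*}\big(\|\rho^{-1}\|_\infty+\|\rho\|_{W^{2,\infty}}+\|\nabla u\|_{W^{2,\infty}}\big)=\infty .
\]
\end{Lemma}

This is the standard energy method for hyperbolic-parabolic systems away from vacuum, see \cite{Nash,MN}. While the displayed quantity is finite, the Moser inequalities make the $H^m$ estimates linear in the $H^m$ norm for every $m$. The same estimates with polynomial weights propagate the class $\mathcal S$. Symmetry follows from uniqueness.

Fix radial functions $g,\psi\in C_c^\infty(\{|z|<1\})$ such that $g\ge0$ is nonincreasing in $|z|$, and
\[
g(z)=1-|z|^{2k},\qquad\psi(z)=1\qquad\hbox{for }|z|\le\tfrac12 .
\]
For $\bc=(\bc_0,\dots,\bc_{k-1})\in\R^k$ with $|\bc|\le1$, put
\[
h_\bc(z)=\psi(z)\sum_{i=0}^{k-1}\bc_i|z|^{2i},\qquad v_\bc(z)=(h_\bc(z)-g(z))\,z .
\]
Given a length $R$ and a speed $U$, we take the data and the dimensionless parameters
\begin{equation}\label{scal}
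\rho_0\equiv\bar\rho,\qquad u_0(x)=Uv_\bc(x/R),\qquad\ve=\frac1{\bar\rho UR},\qquad\delta=\frac{\bar\rho^{\gamma-1}}{U^2}.
\end{equation}
Every pair $\ve,\delta>0$ arises from exactly one pair $U,R$.

From now on, lengths are measured in units of $R$ and time in units of $R/U$. The flow map has the form $z\mapsto a(t,z)z$, where $a-1$ is a radial Schwartz function. The density along the flow is
\begin{equation}\label{tau}
\rho=\bar\rho/\tau,\qquad\tau=a(a+z\cdot\nabla a).
\end{equation}
A smooth radial function is a smooth even function of $|z|$. We may therefore regard $a,\tau,g,h_\bc$ as radial functions on $\R^4$, and we do so until Section 4.

\begin{Lemma}\label{lag}
Let $\nu(\tau)=(2\mu+\bar\rho^\beta\tau^{-\beta})/\tau$. Then $a(0)=1$, $a_t(0)=h_\bc-g$, and in $\R^4$
\begin{equation}\label{eq}
a_{tt}=a\Big[\ve\nu(\tau)\partial_t+\ve\nu'(\tau)\tau_t+\delta\gamma\tau^{-\gamma-1}\Big]\big(a\Delta a+|\nabla a|^2\big).
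\end{equation}
\end{Lemma}

{\bf Proof:} A radial velocity is curl free, so $\Delta u=\nabla\dv u$. Along the flow, $\dv u=\tau_t/\tau$. The force is therefore the Eulerian gradient of
\[
\sigma=\ve\nu(\tau)\tau_t-\delta\tau^{-\gamma}.
\]
Let $r=|z|$. The derivative with respect to the current radius $ra$ is $(a/\tau)\partial_r$, so the momentum equation reads $ra_{tt}=a\sigma_r$. Finally,
\[
\tau_r=r\Big(a\big(a_{rr}+\tfrac3ra_r\big)+a_r^2\Big)=r\big(a\Delta a+|\nabla a|^2\big).
\]
Substituting this in $\sigma_r$ gives \eqref{eq}. \hfill$\Box$

\medskip
The second-order part of the right side of \eqref{eq} is $\alpha\Delta a_t+(\chi+\varpi)\Delta a$, where
\begin{equation}\label{coef}
\alpha=\ve\nu a^2,\qquad\chi=\delta\gamma\tau^{-\gamma-1}a^2,\qquad\varpi=\ve a(\nu a_t+\nu'\tau_ta).
\end{equation}

For $0\le t<1$ define
\[
s=1-t,\qquad b=s+\frac{|z|^{2k}}{1+|z|^{2k}},\qquad L=(s+|z|^{2k})^{\frac1{2k}},\qquad\ell=Lb^\eta,\qquad\eta=k^{-2}.
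\]
Here $b$ is the local time scale of the collapse, $L$ is its local length scale, and $\ell$ is a slightly finer length. The free-streaming solution is $a^0=1-tg$.

\begin{Lemma}\label{weights}
\begin{itemize}
\item[(1)] We have $s\le b\le2$, $b_t=-1$, $L_t<0$, $|z|\le L$ and $|\nabla L|\le1$. Moreover,
\[
b\le L^{2k},\quad b\approx\min\{1,L^{2k}\},\quad|\nabla b|\le C_0b/L,\quad L^{-2}\le C_0b^{-1/k}\langle z\rangle^{-2}.
\]
\item[(2)] On the ball $B(z_0)=\{|z-z_0|<\ell(t,z_0)/4\}$, each of $b,L,\ell$ is comparable to its value at $z_0$. For every $\Phi\ge0$,
\begin{equation}\label{avg}
\int\Phi\,dz\le C_0\int\ell(t,z_0)^{-4}\int_{B(z_0)}\Phi\,dz\,dz_0 .
\end{equation}
\item[(3)] We have $c_0b\le a^0\le a^0+z\cdot\nabla a^0$, and
\[
a^0+L|\nabla a^0|\le C_0b,\qquad|a^0_t|+L|\nabla a^0_t|\le C_0 .
\]
\end{itemize}
\end{Lemma}

{\bf Proof:} Part (1) follows from the definitions, treating $|z|\le1$ and $|z|\ge1$ separately.

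In (2), the radius of $B(z_0)$ is at most $L(t,z_0)/2$, so comparability follows from (1). Consequently, for fixed $z$, the set of $z_0$ with $z\in B(z_0)$ contains a ball of radius $c_0\ell(t,z)$. Fubini's theorem gives \eqref{avg}.

For (3), note that $a^0=s+t(1-g)$ lies between $\max\{s,1-g\}$ and $s+1-g$, and that $1-g\approx b-s$. Also $z\cdot\nabla g\le0$, and $L|\nabla g|\le C_0L^{2k}\mathbf 1_{\{|z|\le1\}}\le C_0b$. \hfill$\Box$

\section{A priori estimates}

Throughout this section, $\vartheta\in(0,1)$, $s_*\in[0,1)$ and $\ve,\delta>0$ satisfy
\begin{equation}\label{H}
\ve b^{1-2\beta}+\delta b^{2-2\gamma}\le\vartheta b^{6/k}\qquad\hbox{for all numbers }b\in[s_*,2],\ b>0 .
\end{equation}
The size of the stresses relative to inertia is measured by
\[
\omega=\ell^{-2}\big(\ve b^{1-2\beta}+\delta b^{2-2\gamma}\big).
\]
By \eqref{H}, Lemma \ref{weights} (1) and $2\eta\le1/k$,
\begin{equation}\label{om}
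\omega\le C_0\vartheta\,b^{4/k}\langle z\rangle^{-2}\qquad\hbox{when }s\ge s_* .
\end{equation}

Let $N\ge2k+8$ be an integer, to be chosen in Step 3. Put
\[
\varphi=a-a^0,\qquad A=\nabla^Na,\qquad W=L^2\ell^{2N-6},
\]
\[
e=|A_t|^2+b^{-2}|A|^2+\Big(\chi+\frac\alpha b\Big)|\nabla A|^2,\qquad\cE(t)=\int_{\R^4}We\,dz .
\]
Since $A(0)=0$, the value $\cE(0)$ does not depend on $\ve$ or $\delta$. Fix $K=K(N)$ such that $\cE(0)\le K-2$ for all $|\bc|\le1$.

We also follow the quantity
\[
\Xi=\varphi+s\varphi_t=a+sa_t-(1-g).
\]
It is the error in $a$ that would be found at time $1$ if the particles moved freely from time $t$ on. It satisfies
\begin{equation}\label{Xi}
\Xi_t=sa_{tt},\qquad\Xi(0)=h_\bc .
\end{equation}
Let $\Xi_i(t)$ be the coefficient of $|z|^{2i}$ in the Taylor expansion of $\Xi$ at $z=0$, and set
\[
Y=(Y_0,\dots,Y_{k-1}),\qquad Y_i=s^{\frac ik-1}\,\Xi_i .
\]
Then $Y(0)=\bc$.

We consider a solution on $[0,t_1]$, where $t_1\le1-s_*$ and $t_1<1$, and assume that on this interval
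\begin{equation}\label{BY}
|Y|\le r_0,
\end{equation}
\begin{equation}\label{B}
|\varphi|+L|\nabla\varphi|\le\kappa_0b,\qquad|\varphi_t|+L|\nabla\varphi_t|\le\kappa_0,\qquad\cE\le K .
\end{equation}
Here $\kappa_0\in(0,1)$ is half of the constant $c_0$ in Lemma \ref{weights} (3), and $r_0\in(0,1)$ is chosen in Step 4. The constants $r_0$ and $N$ depend only on $\mu,\beta,\gamma,\bar\rho,k$. The number $\vartheta$ is chosen last.

\medskip
\underline{Step 1. Size of the coefficients:}

\begin{Lemma}\label{size}
We have $a\approx b$, $a+z\cdot\nabla a\approx b$, $\tau\approx b^2$ and $|\tau_t|\le C_0b$. Furthermore,
\[
\alpha\approx\ve b^{-2\beta},\qquad\chi\approx\delta b^{-2\gamma},\qquad|\varpi|+|\alpha_t|\le C_0\frac\alpha b,\qquad|\chi_t|\le C_0\frac\chi b .
\]
In particular, $\chi+\alpha/b\approx\omega\ell^2/b^2$.
\end{Lemma}

{\bf Proof:} By Lemma \ref{weights} (3), \eqref{B} and $|z|\le L$, both factors in \eqref{tau} are comparable to $b$, and their time derivatives are bounded by $C_0$. Since $\tau\le C_0$, we have $\nu\approx\tau^{-1-\beta}$ and $|\nu'|\le C_0\nu/\tau$. The remaining claims follow from \eqref{coef}. \hfill$\Box$

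\medskip
The constants in this lemma do not depend on $N$ or $K$. This is essential in Step 3.

\medskip
\underline{Step 2. Estimates on balls of radius $\ell$:}

\begin{Lemma}\label{balls}
\begin{itemize}
\item[(1)] For $0\le j\le N-4$,
\[
L\ell^j\big(b^{-1}|\nabla^{j+1}a|+|\nabla^{j+1}a_t|\big)\le C .
\]
Also $\ell|\nabla\alpha|\le C\alpha$, $\ell|\nabla\chi|\le C\chi$ and $\ell|\nabla\varpi|\le C\alpha/b$.
\item[(2)] For $0\le j\le2k$,
\begin{equation}\label{acc}
L^j|\nabla^ja_{tt}|\le C\vartheta\,s^{\frac1k-1}\langle z\rangle^{-2}.
\end{equation}
\item[(3)] We have $A_{tt}=\alpha\Delta A_t+(\chi+\varpi)\Delta A+S$, where
\begin{equation}\label{S}
|S|\le\frac C\ell\Big(\alpha|\nabla A_t|+\Big(\chi+\frac\alpha b\Big)|\nabla A|\Big)+\cR,\qquad\int Wb\,\cR^2dz\le C\vartheta^2s^{\frac1k-1}.
\end{equation}
\end{itemize}
\end{Lemma}

{\bf Proof:} Fix $t$ and $z_0$. Let $b_0,L_0,\ell_0,\omega_0$ be the values of $b,L,\ell,\omega$ at $(t,z_0)$. Use the variable $y=(z-z_0)/\ell_0$ in the ball $\mathbb B=\{|y|<\frac14\}$, and set
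\[
Z=(Z_1,Z_2,Z_3,Z_4)=\Big(\frac a{b_0},\ \frac{L_0\nabla a}{b_0},\ a_t,\ L_0\nabla a_t\Big).
\]
By \eqref{B} and Lemma \ref{weights}, $|Z|\le C_0$ on $\mathbb B$. The weight $W$ is chosen so that
\[
\int_{\mathbb B}\big(|\nabla_y^{N-1}Z_2|^2+|\nabla_y^{N-1}Z_4|^2\big)dy\le C\int_{B(z_0)}We\,dz\le C .
\]
We also have $\nabla_yZ_1=b_0^\eta Z_2$ and $\nabla_yZ_3=b_0^\eta Z_4$. Interpolation and the Sobolev embedding in four dimensions give
\begin{equation}\label{Z}
\|(Z_2,Z_4)\|_{H^{N-1}(\mathbb B)}+\|(Z_1,Z_3)\|_{H^N(\mathbb B)}+\|Z\|_{W^{N-4,\infty}(\mathbb B)}\le C .
\end{equation}

Next we write \eqref{eq} in these variables. The function $\zeta=z/L_0$ is affine in $y$ with bounded coefficients. Put
\[
\hat\tau=\frac\tau{b_0^2}=Z_1(Z_1+\zeta\cdot Z_2),\qquad
\hat\tau_1=\frac{\tau_t}{b_0}=Z_3(Z_1+\zeta\cdot Z_2)+Z_1(Z_3+\zeta\cdot Z_4),
\]
\[
\hat\nu(\hat\tau)=2\mu b_0^{2\beta}\hat\tau^{-1}+\bar\rho^\beta\hat\tau^{-1-\beta},
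\]
\[
Q=Z_1\dv_yZ_2+b_0^\eta|Z_2|^2,\qquad Q_1=Z_1\dv_yZ_4+Z_3\dv_yZ_2+2b_0^\eta Z_2\cdot Z_4 .
\]
Then
\begin{equation}\label{eqy}
a_{tt}=\frac{\ve b_0^{-2\beta}}{L_0\ell_0}\,Z_1\big(\hat\nu Q_1+\hat\nu'\hat\tau_1Q\big)+\frac{\delta b_0^{1-2\gamma}}{L_0\ell_0}\,\gamma Z_1\hat\tau^{-\gamma-1}Q .
\end{equation}
The two constant prefactors add up to $\omega_0b_0^{\eta-1}$. They multiply expressions of the form
\[
G(y,Z)\cdot\nabla_y(Z_2,Z_4)+H(y,Z).
\]
Since $\hat\tau\approx1$, the functions $G,H$ and all their derivatives are bounded along $(y,Z(y))$, uniformly in $t$ and $z_0$. The pressure term contains neither $Z_3$ nor $Z_4$.

Part (1) follows from \eqref{Z} and \eqref{coef}.

For (2), recall that $H^{N-2}(\mathbb B)$ is an algebra. Hence \eqref{Z} and \eqref{eqy} give $\|a_{tt}\|_{H^{N-2}(\mathbb B)}\le C\omega_0b_0^{\eta-1}$. Since $2k\le N-5$, for $j\le2k$ we get
\[
L^j|\nabla^ja_{tt}|\le C\omega\,b^{\eta-1-j\eta}\le C\omega\,b^{-1-2/k}.
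\]
Now \eqref{om} and $s\le b\le2$ yield \eqref{acc}.

For (3), apply $\nabla^N=\ell_0^{-N}\nabla_y^N$ to \eqref{eqy}. There are three kinds of terms.

(i) The terms with $N+1$ derivatives on $Z_2$ or $Z_4$. They add up to $\alpha\Delta A_t+(\chi+\varpi)\Delta A$.

(ii) The terms with exactly $N$ derivatives on $Z_2$ or $Z_4$. Their other factors carry at most one derivative, so they are bounded by \eqref{Z}. We have
\[
\ell_0^{-N}|\nabla_y^NZ_2|=L_0b_0^{-1}|\nabla A|,\qquad\ell_0^{-N}|\nabla_y^NZ_4|=L_0|\nabla A_t| .
\]
The pressure term involves only the first of these. By Lemma \ref{size}, the terms (ii) are bounded by the first term on the right of the inequality for $|S|$ in \eqref{S}.

(iii) All other terms. They contain at most $N-1$ derivatives of $Z_2,Z_4$, at most $N$ derivatives of $Z_1,Z_3$, and at most $N+1$ derivatives in total. As $N\ge8$, at most one factor carries more than $N-4$ derivatives. By \eqref{Z}, their sum has $L^2(\mathbb B,dy)$ norm at most $C\ell_0^{-N}\omega_0b_0^{\eta-1}$.

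Define $\cR$ on $\R^4$ as the smallest nonnegative function for which the first inequality in \eqref{S} holds, with $C$ the uniform constant from (ii). On each ball, $\cR$ is bounded by the modulus of the sum (iii). Therefore
\[
\int_{B(z_0)}W\cR^2dz\le CL_0^2\ell_0^{2N-6}\cdot\ell_0^{4-2N}\omega_0^2b_0^{2\eta-2}=C\omega_0^2b_0^{-2}.
\]
By \eqref{avg}, \eqref{om}, $4\eta\le2/k$ and $b^{1/k}\le L^2$,
\[
\int Wb\,\cR^2dz\le C\int\frac{\omega^2}{b\,\ell^4}\,dz\le C\vartheta^2\int\frac{b^{6/k-1}}{L^4\langle z\rangle^4}\,dz\le C\vartheta^2s^{\frac1k-1}\int_{\R^4}\frac{dz}{|z|^2\langle z\rangle^4}.
\]
The last integral is finite. \hfill$\Box$

\medskip
\underline{Step 3. The weighted energy estimate:}

\begin{Lemma}\label{top}
One can choose $N$ so that, for all sufficiently small $\vartheta$, we have $\cE\le K-1$ on $[0,t_1]$.
\end{Lemma}

{\bf Proof:} Differentiating $\cE$ gives
\[
\begin{aligned}
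\cE'=\int W_te\,dz+\int W\Big\{&2A_t\cdot A_{tt}+2b^{-3}|A|^2+2b^{-2}A\cdot A_t\\
&+\Big(\chi+\frac\alpha b\Big)_t|\nabla A|^2+2\Big(\chi+\frac\alpha b\Big)\nabla A\cdot\nabla A_t\Big\}dz .
\end{aligned}
\]
Insert the equation of Lemma \ref{balls} (3) and integrate by parts. This is legitimate because $A$ is a Schwartz function. The two terms containing $\chi\nabla A\cdot\nabla A_t$ cancel, and we gain $-2\int W\alpha|\nabla A_t|^2dz$. By Lemma \ref{size},
\[
2\Big(\frac\alpha b-\varpi\Big)\nabla A\cdot\nabla A_t\le\alpha|\nabla A_t|^2+C_0\frac eb,
\]
\[
2b^{-3}|A|^2+2b^{-2}A\cdot A_t+\Big(\chi+\frac\alpha b\Big)_t|\nabla A|^2\le C_0\frac eb .
\]
The integration by parts also puts derivatives on $W\alpha$, $W\chi$ and $W\varpi$. By Lemma \ref{balls} (1) and $|\nabla W|\le CW/\ell$, these terms have the same form as those coming from $S$. We obtain, with a constant $C_1$ \emph{independent of $N$ and $K$},
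\[
\begin{aligned}
\cE'+\int W\alpha|\nabla A_t|^2dz\le{}&\int\Big(W_t+C_1\frac Wb\Big)e\,dz\\
&+C\int W|A_t|\Big\{\frac\alpha\ell|\nabla A_t|+\frac{\chi+\alpha/b}\ell|\nabla A|+\cR\Big\}dz .
\end{aligned}
\]
Recall that $(\chi+\alpha/b)/\ell^2\le C_0\omega/b^2$ and $\omega\le C_0\vartheta$. By Young's inequality, the last line is at most
\[
\int W\Big\{\alpha|\nabla A_t|^2+(1+C\sqrt\vartheta)\frac eb+Cb\,\cR^2\Big\}dz .
\]
On the other hand, $W=L^{2N-4}b^{(2N-6)\eta}$, $L_t<0$ and $b_t=-1$. Hence
\[
W_t\le-(2N-6)\eta\,\frac Wb .
\]
Choose $N\ge2k+8$ with $(2N-6)\eta\ge C_1+2$. This fixes $K$ and all the constants $C$. If $C\sqrt\vartheta\le1$, then \eqref{S} gives
\[
\cE'\le C\vartheta^2s^{\frac1k-1}.
\]
The right side is integrable on $[0,1)$. Thus $\cE\le K-2+C\vartheta^2\le K-1$ for small $\vartheta$. \hfill$\Box$

\medskip
\underline{Step 4. Closeness to free streaming:}

\begin{Lemma}\label{low}
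One can choose $r_0$ so that, for all sufficiently small $\vartheta$, on $[0,t_1]$,
\[
|\varphi|+L|\nabla\varphi|\le\frac{\kappa_0}2\,b,\qquad|\varphi_t|+L|\nabla\varphi_t|\le\frac{\kappa_0}2,\qquad|z||a_t|\le C .
\]
\end{Lemma}

{\bf Proof:} We have $\varphi_{tt}=a_{tt}$, $\varphi_t(0)=h_\bc$ and $|\bc|=|Y(0)|\le r_0$. Since $L$ decreases in time, integrating \eqref{acc} gives
\begin{equation}\label{phit}
|\varphi_t|+L|\nabla\varphi_t|\le C_0r_0\mathbf 1_{\{|z|\le1\}}+C\vartheta\langle z\rangle^{-2}.
\end{equation}
As $a_t=\varphi_t-g$, this also bounds $|z||a_t|$.

We claim that
\begin{equation}\label{Xib}
|\Xi|+L|\nabla\Xi|\le(C_0r_0+C\vartheta)\,b .
\end{equation}
For $|z|\ge1$ we have $h_\bc=0$ and $b\ge\frac12$, so the claim follows by integrating \eqref{Xi} with the help of \eqref{acc}.

For $|z|\le1$ we use Taylor's formula. By \eqref{Xi}, \eqref{acc} with $j=2k$, and $s\le L^{2k}$,
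\[
\|\nabla^{2k}\Xi(t)\|_\infty\le C_0r_0+C\vartheta\int_0^t(1-t')^{\frac1k-1}dt'\le C_0r_0+C\vartheta .
\]
Since $\Xi$ is radial, its Taylor polynomial of degree $2k-1$ at the origin is $\sum_{i<k}\Xi_i|z|^{2i}$. By \eqref{BY},
\[
|\Xi_i|\le r_0s^{1-i/k}\le r_0L^{2k-2i}.
\]
Taylor's formula for $\Xi$ and $\nabla\Xi$, together with $|z|\le L$, now gives
\[
|\Xi|+L|\nabla\Xi|\le(C_0r_0+C\vartheta)L^{2k}.
\]
As $L^{2k}\le2b$ for $|z|\le1$, this proves \eqref{Xib}.

Finally, $\varphi=\Xi-s\varphi_t$ and $s\le b$. So \eqref{phit} and \eqref{Xib} imply
\[
|\varphi|+L|\nabla\varphi|\le(C_0r_0+C\vartheta)\,b .
\]
Choose $r_0$ with $C_0r_0\le\kappa_0/4$, and then $\vartheta$ with $C\vartheta\le\kappa_0/4$. \hfill$\Box$

\medskip
\underline{Step 5. The unstable modes:}

\begin{Lemma}\label{exit}
If $\vartheta$ is sufficiently small, then $\frac d{dt}|Y|^2>0$ at every time in $[0,t_1]$ at which $|Y|=r_0$.
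\end{Lemma}

{\bf Proof:} By \eqref{Xi},
\[
Y_i'=\Big(1-\frac ik\Big)\frac{Y_i}s+\frac{s^{i/k}}{(2i)!}\,\partial_{z_1}^{2i}a_{tt}(t,0).
\]
At $z=0$ we have $L^{2i}=s^{i/k}$. So by \eqref{acc} the last term has modulus at most $C\vartheta/s$. Since $1-i/k\ge1/k$,
\[
s\,\frac d{dt}|Y|^2\ge\frac2k|Y|^2-C\vartheta|Y| .
\]
This is positive at $|Y|=r_0$ once $C\vartheta<2r_0/k$. \hfill$\Box$

\section{Proof of main results}

All three theorems follow from the next statement.

\begin{Proposition}\label{main}
Let $\beta\ge0$, $\gamma>0$ and $k\ge2$. There is $\vartheta=\vartheta(\mu,\beta,\gamma,\bar\rho,k)>0$ such that, whenever \eqref{H} holds, one can find $|\bc|\le1$ with the following property. The solution with data \eqref{scal} is smooth for all rescaled times $t\in[0,1-s_*]\cap[0,1)$, and along the flow
\begin{equation}\label{prof}
\rho\approx\Big(s+\frac{|z|^{2k}}{1+|z|^{2k}}\Big)^{-2},\qquad|u|\le CU .
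\end{equation}
\end{Proposition}

{\bf Proof:} Fix $N,K,r_0,\vartheta$ so that Lemmas \ref{top}--\ref{exit} hold, and put $t_*=1-s_*$. For $|\bc|\le r_0$, let $T(\bc)$ be the supremum of the times $t_1\in[0,t_*]\cap[0,1)$ such that the solution exists and satisfies \eqref{BY} on $[0,t_1]$.

At $t=0$ the inequalities \eqref{B} are strict, by the choice of $r_0$ and $K$. Lemmas \ref{top} and \ref{low} improve them. By continuity, they hold on $[0,T(\bc))$.

Suppose $T(\bc)<1$. On $[0,T(\bc))$ the functions $b,L,\ell$ are then bounded below. By Lemma \ref{size}, the gradient of the flow map $z\mapsto az$ and its inverse are bounded. By Lemma \ref{balls} (1), the derivatives of $az$ and $a_tz$ of orders $1$ to $4$ are bounded. The quantity in Lemma \ref{local} therefore stays finite. So the solution extends beyond $T(\bc)$, and \eqref{B} holds at $T(\bc)$ as well.

Assume now, for contradiction, that $T(\bc)<t_*$ for every $|\bc|\le r_0$. Then $|Y(T(\bc))|=r_0$. By Lemma \ref{exit}, we have $|Y|<r_0$ on $[0,T(\bc))$ and $|Y|>r_0$ just after $T(\bc)$. These strict inequalities and the continuous dependence in Lemma \ref{local} show that $T(\bc)$ is continuous in $\bc$. If $|\bc|=r_0$, then $T(\bc)=0$ and $Y(0)=\bc$. Thus
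\[
\bc\mapsto Y(T(\bc))
\]
is a continuous retraction of a closed ball in $\R^k$ onto its boundary. This contradicts Brouwer's theorem.

Hence $T(\bc)=t_*$ for some $\bc$. For this $\bc$, \eqref{prof} follows from \eqref{tau}, Lemma \ref{size} and Lemma \ref{low}. \hfill$\Box$

\medskip
From here on, $z\in\R^2$ is again the particle label.

\medskip
{\bf Proof of Theorem \ref{thm1}:}

Put $m=\gamma-1+3/k$, and take $k$ so large that
\begin{equation}\label{k}
\frac6k\le1-2\beta,\qquad\frac2m\ge\frac2{\gamma-1}-\kappa,\qquad\frac7k<2(q-\gamma),\qquad\frac{13}k<2p-4\gamma+1 .
\end{equation}
Fix $\ve=\vartheta/4$. Given $n$, let $R=1/n$ and $U=n/(\bar\rho\ve)$. Then \eqref{scal} has the form \eqref{family}, with
\[
\mathcal V=\{v_\bc/(\bar\rho\ve):|\bc|\le1\},\qquad\delta=\bar\rho^{\gamma+1}\ve^2n^{-2}.
\]
Define $s_*=(2\delta/\vartheta)^{1/(2m)}$. Thus $s_*\approx n^{-1/m}$, and $s_*<\frac12$ for large $n$. For $s_*\le b\le2$,
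\[
\ve b^{1-2\beta-6/k}\le2\ve=\frac\vartheta2,\qquad\delta b^{2-2\gamma-6/k}=\delta b^{-2m}\le\frac\vartheta2 .
\]
So \eqref{H} holds. Proposition \ref{main} gives a smooth solution up to the physical time
\[
T_n=(1-s_*)R/U\le\bar\rho\ve n^{-2}.
\]
By \eqref{prof}, $\rho\ge c_0$ and $\rho(T_n,0)\approx s_*^{-2}\approx n^{2/m}$. This proves \eqref{res1}.

Now let $s_*\le s\le2s_*$, and consider the particles with $|z|\le s^{1/(2k)}$. For large $n$ they have $\rho-\bar\rho\approx s_*^{-2}$. Since $dx=R^2\tau\,dz$, they occupy an area comparable to $n^{-2}s_*^{2+1/k}$. Using $n^{-2}\approx s_*^{2m}$, and allowing $C$ to depend on $q$ and $p$, we find
\[
\|\rho(T_n)-\bar\rho\|_q^q\ge C^{-1}s_*^{2m+2+\frac1k-2q}=C^{-1}s_*^{\frac7k-2(q-\gamma)}.
\]
The range $s_*\le s\le2s_*$ lasts a physical time comparable to $n^{-2}s_*$. Hence
\[
\int_0^{T_n}\|\rho-\bar\rho\|_p^p\,dt\ge C^{-1}s_*^{4m+3+\frac1k-2p}=C^{-1}s_*^{\frac{13}k-(2p-4\gamma+1)}.
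\]
Both exponents are negative by \eqref{k}, and $s_*\to0$. This proves \eqref{res2}. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{thm2}:}

Take $k$ with $6/k\le\min\{1-2\beta,\,2-2\gamma\}$, and let $\ve=\delta=\vartheta/8$. For $0<b\le2$,
\[
\ve b^{1-2\beta-6/k}+\delta b^{2-2\gamma-6/k}\le2\ve+4\delta\le\vartheta .
\]
So \eqref{H} holds with $s_*=0$. The theorem follows from \eqref{prof}, with $T=R/U$. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{thm3}:}

Take $k\ge2$ with $6/k\le\kappa$. For $0<s_*<1$ put
\[
\ve=\frac\vartheta2\,s_*^{2\beta-1+6/k},\qquad\delta=\frac\vartheta2\,s_*^{2\gamma-2+6/k}.
\]
Both exponents are positive, so \eqref{H} holds. The energy of the data \eqref{scal} is
\[
\frac12\bar\rho U^2R^2\|v_\bc\|_2^2=\frac{\|v_\bc\|_2^2}{2\bar\rho\ve^2}\le Cs_*^{-2(2\beta-1+6/k)}.
\]
For large $E$, choose $s_*$ so that the right side equals $E$. By \eqref{prof}, the density at the origin reaches a value comparable to $s_*^{-2}$, and
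\[
s_*^{-2}\ge C^{-1}E^{1/(2\beta-1+\kappa)}.
\]
This completes the proof. \hfill$\Box$

\end{document}
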